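\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\corr}{\operatorname{Corr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Nodal length near the Planck scale]{A short proof of the Planck-scale law for the nodal length of arithmetic random waves}
\author{Claude}
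\date{Autonomous unpublished manuscript}

\begin{abstract}
Benatar, Marinucci and Wigman proved that, for almost all energies, the nodal length of an arithmetic random wave in a disc slightly larger than the wavelength has the same variance as the total length, after scaling, and is asymptotically fully correlated with it. We give a short proof of their theorem, including its error term. The singularity of the two-point function is removed by the divergence theorem, its main term is read off from one generating function, and small sums of lattice points are excluded by an elementary lemma on multilinear forms. The variance asymptotics for the whole torus is not assumed and comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal lines near the Planck scale}

A Laplace eigenfunction of energy $E$ on a surface oscillates at distances of order $E^{-1/2}$, the Planck scale. Berry's random wave model \cite{Be77} predicts the behaviour of its zero set, the nodal line, on discs not much larger than this. On the flat torus, Benatar, Marinucci and Wigman \cite{BMW} found that for a random eigenfunction one such disc typically determines the fluctuations of the length of the entire nodal line. The purpose of this paper is to give a simpler proof of their theorem.

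\subsection{Arithmetic random waves}

Let $\Tb^2=\R^2/\Z^2$ and $e(t)=e^{2\pi it}$, and let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
\Ec_n=\{\lambda\in\Z^2:\|\lambda\|^2=n\},\qquad \Nc_n=|\Ec_n|,\qquad E_n=4\pi^2n.
\]
The \emph{arithmetic random wave} $T_n$ is the centred stationary Gaussian field on $\Tb^2$ with covariance function
\[
r_n(x)=\E[T_n(x)T_n(0)]=\frac1{\Nc_n}\sum_{\lambda\in\Ec_n}e(\langle\lambda,x\rangle).
\]
Both $T_n$ and $r_n$ solve $\Delta f+E_nf=0$.

\subsection{Lattice points on circles}\label{sec:lattice}

We use the following classical facts. By Landau's theorem \cite{La}, the number of $n\in S$ up to $X$ is asymptotic to a positive constant times $X/\sqrt{\log X}$; densities will always be relative to $S$. If $e_p$ is the exponent of $p$ in $n\in S$, then \cite{HW}
\begin{equation}\label{eq:N}
\Nc_n=4\prod_{p\equiv1\ (4)}(e_p+1)\ll_\epsilon n^\epsilon\qquad\text{for every }\epsilon>0.
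\end{equation}
Each prime $p\equiv 1\pmod 4$ is the norm of a Gaussian prime $\sqrt p\,e^{i\theta_p}$ with $0<\theta_p<\pi/4$. By Hecke's theorem \cite{He}, every open subinterval of $(0,\pi/4)$ contains $\theta_p$ for infinitely many $p$.

The directions of the points of $\Ec_n$ enter through the numbers
\[
\widehat{\tau_n}(4)=\frac1{\Nc_n}\sum_{\lambda\in\Ec_n}e^{4i\arg\lambda}\in[-1,1],
\qquad c_n=\frac{1+\widehat{\tau_n}(4)^2}{512}.
\]

\subsection{Nodal length}

For a Borel set $A\subseteq\Tb^2$, of area $|A|$, let $\Lc_n(A)=\len(T_n^{-1}(0)\cap A)$. Write $\Lc_n=\Lc_n(\Tb^2)$ and $\Lc_{n;s}=\Lc_n(B(s))$, where $B(s)$ is a disc of radius $s$. As in \cite{BMW}, radii are always less than $1/2$.

Rudnick and Wigman \cite{RW} computed $\E[\Lc_n]$ and bounded the variance. Krishnapur, Kurlberg and Wigman \cite{KKW} proved that $\var(\Lc_n)\sim c_nE_n/\Nc_n^2$ as $\Nc_n\to\infty$, and the limit laws of $\Lc_n$ were found in \cite{MPRW}. The result that we reprove is the following.

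\begin{theorem}[{\cite[Theorem 1.1]{BMW}}]\label{thm:main}
For each $\epsilon>0$ there is a set $S'\subseteq S$ of density $1$ with these properties.
\begin{enumerate}
\item $\Nc_n\to\infty$ along $S'$, and every point of $[-1,1]$ is an accumulation point of $(\widehat{\tau_n}(4))_{n\in S'}$.
\item Uniformly for $n\in S'$ and $s>n^{-1/2+\epsilon}$,
\[
\var(\Lc_{n;s})=c_n\,(\pi s^2)^2\,\frac{E_n}{\Nc_n^2}\left(1+O_\epsilon\big(\Nc_n^{-1/2}\big)\right).
\]
\item As $n\to\infty$ along $S'$,
\[
\sup_{s>n^{-1/2+\epsilon}}\big|\corr(\Lc_{n;s},\Lc_n)-1\big|\to0.
\]
\end{enumerate}
\end{theorem}

The original statement has $[0,1]$ in part (1).

\subsection{Correlations and quasi-correlations}

Let $\Sc_n(6)$ be the set of $(\lambda_1,\dots,\lambda_6)\in\Ec_n^6$ with sum zero. Bombieri and Bourgain \cite{BB} deduced from the Szemer\'edi--Trotter theorem that
\begin{equation}\label{eq:BB}
|\Sc_n(6)|\ll\Nc_n^{7/2}\qquad\text{for all }n\in S.
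\end{equation}
We quote this bound, as \cite{BMW} does. On a small disc one must also control the sums that are small without being zero, called \emph{quasi-correlations}.

\begin{definition}
Let $d_n(l)$ be the least norm of a nonzero sum of $l$ points of $\Ec_n$, with repetitions allowed, and put $d_n=d_n(6)$. We call $n$ \emph{$(l,\delta)$-separated} if $d_n(l)>n^{1/2-\delta}$.
\end{definition}

Theorem \ref{thm:main} splits into an arithmetic and an analytic statement.

\begin{theorem}\label{thm:arith}
Let $l\ge2$, $0<\delta<1/2$ and $L=2^l$.
\begin{enumerate}
\item[(a)] For $X\ge2$, the number of $n\in S$ up to $X$ that are not $(l,\delta)$-separated is $O_l\big(X^{1-\delta/L}(\log X)^L\big)$.
\item[(b)] There is a set $S'\subseteq S$ of density $1$, consisting of $(l,\delta)$-separated numbers, that satisfies part (1) of Theorem \ref{thm:main}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cov}
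Let $n\in S$, let $A\subseteq\Tb^2$ be a Borel set, and let $D$ be either a disc of radius $s$ or the whole torus, in which case we set $s=\infty$. Then, with an absolute implied constant,
\[
\cov(\Lc_n(A),\Lc_n(D))=|A|\,|D|\,E_n\left(\frac{c_n}{\Nc_n^2}+O\left(\frac{|\Sc_n(6)|}{\Nc_n^6}+\frac1{s\,d_n}\right)\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:arith} and \ref{thm:cov}]
We may assume $\epsilon<1/2$. Take $S'$ from Theorem \ref{thm:arith}(b) with $l=6$ and $\delta=\epsilon/2$, so that (1) holds. For $n\in S'$ and $s>n^{-1/2+\epsilon}$, \eqref{eq:N} gives $s\,d_n>n^{\epsilon/2}\gg_\epsilon\Nc_n^{5/2}$. Hence, by Theorem \ref{thm:cov}, \eqref{eq:BB} and $c_n\ge1/512$,
\[
\cov(\Lc_n(A),\Lc_n(D))=c_n|A|\,|D|\,\frac{E_n}{\Nc_n^2}\left(1+O_\epsilon\big(\Nc_n^{-1/2}\big)\right)
\]
for all $A,D\in\{B(s),\Tb^2\}$. The case $A=D=B(s)$ is (2). Dividing the mixed case by the geometric mean of the two cases with $A=D$ gives (3).
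\end{proof}

\section{Discussion}

\subsection{Earlier proofs and related results}

The analytic part of \cite{BMW} starts from the expansion of the Kac--Rice two-point function obtained in \cite{KKW} and estimates fourteen integrals of the covariance function and its derivatives. The region where $|r_n|$ is close to $1$ is covered by small cubes, following \cite{ORW,RW}. Full correlation is then deduced with the help of the variance formula of \cite{KKW}. The arithmetic part uses an induction on trigonometric sums with several cases, a bound of Erd\H{o}s and S\'ark\"ozy for integers with many prime factors, and estimates for Gaussian primes in narrow sectors. It gives Theorem \ref{thm:arith}(a) with the exponent $\delta/(4^L(l+1))$ in place of $\delta/L$.

Later work has addressed finer scales. Sartori \cite{Sa} excluded quasi-correlations, for almost all $n$, up to $\sqrt n$ divided by a power of $\log n$, and obtained a phase transition at a logarithmic distance from the Planck scale; see also \cite{DNPR}. We do not recover those results. A recent preprint of Xie and Zhang \cite{XZ} improves \eqref{eq:BB} to $|\Sc_n(6)|\ll\Nc_n^3$. We do not use it, but inserting it in Theorem \ref{thm:cov} would reduce the relative error in Theorem \ref{thm:main}(2) to $O_\epsilon(\Nc_n^{-1})$.

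Apart from the facts in \S\ref{sec:lattice}, the bound \eqref{eq:BB} and Landau's count of integers with a fixed number of prime factors, the proof below quotes only the general Kac--Rice formula. No result of \cite{BMW} or \cite{KKW} is used.

\subsection{Outline of the proofs}

As in \cite{RW,KKW,BMW}, Theorem \ref{thm:cov} is proved by averaging the two-point function. We expand it in the $3\times3$ matrix of covariances between $(T_n,\nabla T_n)$ at two points, without first conditioning on the values of $T_n$. The Taylor coefficients then factor, by Plackett's identity \cite{Pl}. Berry's cancellation \cite{Be02} and the constant $c_n$ become two coefficients of an explicit power series. The terms of this expansion correspond to the Wiener chaoses of \cite{MPRW}. Writing them as multilinear forms evaluated on the spectrum, and explaining the cancellation in this way, is the viewpoint of Gass \cite{Ga}.

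The remainder contains the unbounded function $r_n^6/\sqrt{1-r_n^2}$. Since $r_n$ is itself an eigenfunction, this function is at most a divergence plus a trigonometric polynomial (Lemma \ref{lem:sing}), so no singular set is needed. Integration by parts has been used before to remove the singularity from formulas for the nodal volume of a single function \cite{AP,Ju}; here it is applied to the covariance function.

For Theorem \ref{thm:arith}(a) we take from \cite[\S4]{BMW} the idea of grouping Gaussian primes according to how they are conjugated, and of combining an induction on the number of groups with the integrality of the sums. A sum of lattice points is a multilinear form in the groups. Once it is viewed in this way, the induction reduces to a few lines in the style of the Schwartz--Zippel lemma \cite{Sc}. For part (b), we observe that every $n\in S$ becomes separated when multiplied by a large power of $4$, which does not change the directions of its lattice points.

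\section{Proof of Theorem \ref{thm:cov}}

\subsection{Preliminaries}

Fix $n$ and drop it from $T$, $r$, $E$, $\Ec$, $\Nc$ and $\Lc$. All implied constants in this section are absolute. Write $\Av_Df=|D|^{-1}\int_Df$. For $D$ as in the theorem and a smooth vector field $V$, the divergence theorem gives
\begin{equation}\label{eq:div}
|\Av_D\dv V|\le\frac2s\sup\|V\|.
\end{equation}

Put $W=\sqrt{2/E}\,\nabla T$ and consider the column vector $U=(T,W)\in\R^3$. Differentiating $r$, we find
\begin{equation}\label{eq:Sigma}
\Sigma(x):=\E[U(x)U(0)^t]=\frac1\Nc\sum_{\lambda\in\Ec}e(\langle\lambda,x\rangle)\,v_\lambda\overline{v_\lambda}^{\,t},
\qquad v_\lambda=\big(1,\,i\sqrt{2/n}\,\lambda\big).
\end{equation}
As $\Ec$ is invariant under rotation by $\pi/2$, we have $\Sigma(0)=I$, so each $U(x)$ is a standard Gaussian vector. Let $\|\Sigma\|$ denote the Hilbert--Schmidt norm; it is at most $3$. The first column of $\Sigma$ is $(r,\sqrt{2/E}\,\nabla r)$, and it lists the inner products of the unit vector $T(0)$ with the orthonormal coordinates of $U(x)$. By Bessel's inequality,
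\begin{equation}\label{eq:Bessel}
r^2+\frac2E\|\nabla r\|^2\le\min\big(1,\|\Sigma\|^2\big).
\end{equation}

The set $F=\{x:|r(x)|=1\}$ is finite, since $2\langle\lambda,x\rangle\in\Z$ for all $x\in F$ and $\lambda\in\Ec$. For $x\notin F$ define the two-point function
\[
K(x)=\frac{\E\big[\,\|W(x)\|\,\|W(0)\|\ \big|\ T(x)=T(0)=0\,\big]}{2\pi\sqrt{1-r(x)^2}}.
\]
The conditioning leaves $W(x)$ and $W(0)$ centred and does not increase their variances. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:Kbound}
0\le K\le\frac1{\pi\sqrt{1-r^2}}.
\end{equation}

We use the Kac--Rice formula in the following form \cite[Theorems 6.8 and 6.9]{AW}. Let $f$ be a smooth Gaussian field on an open set $O\subseteq\R^2$, for which $0$ is almost surely a regular value. Let $m\in\{1,2\}$, and suppose that $(f(x_1),\dots,f(x_m))$ has a density $p_x$ whenever the $x_j$ are distinct. Then, for Borel $A\subseteq O$,
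\[
\E\big[\len(f^{-1}(0)\cap A)^m\big]=\int_{A^m}p_x(0)\,\E\Big[\prod_{j}\|\nabla f(x_j)\|\ \Big|\ f(x_1)=\dots=f(x_m)=0\Big]dx.
\]

\begin{lemma}[Cf.\ \cite{RW,KKW}]\label{lem:KR}
For Borel sets $A,A'\subseteq\Tb^2$,
\[
\cov(\Lc(A),\Lc(A'))=\frac E2\int_A\int_{A'}\Big(K(x-y)-\frac14\Big)dy\,dx.
\]
\end{lemma}

\begin{proof}
Since $U(x)$ has a bounded density, $0$ is almost surely a regular value of $T$ (Bulinskaya's lemma, see \cite[Chapter 6]{AW}). The case $m=1$ gives $\E[\Lc(A)]=\frac12\sqrt{E/2}\,|A|$.

If $x-y\notin F$, the case $m=2$ applies on the union of two small discs about $x$ and $y$. The moments are finite, because $K$ is integrable by \eqref{eq:Kbound} and Lemma \ref{lem:sing} below. By polarisation, the measures $\E[\Lc\otimes\Lc]$ and $\frac E2K(x-y)\,dx\,dy$ agree off the set $\{x-y\in F\}$. Neither measure charges that set, as $F$ is finite and length has no atoms.
\end{proof}

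\subsection{Expansion of the two-point function}

Let $\varphi$ be the standard Gaussian density on $\R^3$. Let $\nu$ be the measure carried by the plane $\{u=(u_0,u_1,u_2):u_0=0\}$ with density $\|u\|$, and put
\[
g(t)=\int\varphi(u+t)\,d\nu(u),\qquad
G_q(v_1,\dots,v_q)=\partial_{v_1}\cdots\partial_{v_q}g(0).
\]
We extend the symmetric forms $G_q$ to complex vectors by multilinearity. The function $g$ is even and $g(0)=1/2$. Define
\begin{equation}\label{eq:Pq}
P_q(x)=\frac1{q!\,\Nc^q}\sum_{\lambda_1,\dots,\lambda_q\in\Ec}|G_q(v_{\lambda_1},\dots,v_{\lambda_q})|^2\,e(\langle\lambda_1+\dots+\lambda_q,x\rangle).
\end{equation}

\begin{lemma}\label{lem:Taylor}
Everywhere on $\Tb^2\setminus F$,
\[
K=\frac14+P_2+P_4+O\left(\|\Sigma\|^6+\frac{r^6}{\sqrt{1-r^2}}\right).
\]
\end{lemma}

\begin{proof}
Where $\|\Sigma\|>1/2$ this follows from \eqref{eq:Kbound}, because $P_2$ and $P_4$ are bounded and $(1-r^2)^{-1/2}\ll1+r^6(1-r^2)^{-1/2}$.

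Suppose that $\|\Sigma\|\le1/2$. For a real $3\times3$ matrix $M$ with $\|M\|<1$, let $p_M(u,u')$ be the centred Gaussian density on $\R^3\times\R^3$ with covariance $\left(\begin{smallmatrix}I&M\\M^t&I\end{smallmatrix}\right)$. By the definition of conditional expectation,
\[
K=\Phi(\Sigma),\qquad\text{where}\quad\Phi(M)=\iint p_M(u,u')\,d\nu(u)\,d\nu(u').
\]
All derivatives of $p_M$ have Gaussian decay, locally uniformly in $M$. So $\Phi$ is a smooth function, independent of $n$, and may be differentiated under the integral sign. Taking Fourier transforms shows that
\[
\frac{\partial p_M}{\partial M_{jk}}=\frac{\partial^2p_M}{\partial u_j\,\partial u'_k}.
\]
Since $p_0(u,u')=\varphi(u)\varphi(u')$, the $q$th differential of $\Phi$ at $0$ is given on matrices of rank one by
\[
d^q\Phi(0)[v_1w_1^t,\dots,v_qw_q^t]=G_q(v_1,\dots,v_q)\,G_q(w_1,\dots,w_q).
\]
This identity extends to complex vectors by multilinearity. Substituting \eqref{eq:Sigma}, we see that the term of degree $q$ in the Taylor expansion of $\Phi(\Sigma)$ is $P_q$. The constant term is $g(0)^2=1/4$, and the terms of odd degree vanish because $g$ is even. The remainder after degree $5$ is $O(\|\Sigma\|^6)$.
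\end{proof}

\subsection{The singular term}

\begin{lemma}\label{lem:sing}
For $D$ as in Theorem \ref{thm:cov},
\[
\Av_D\frac{r^6}{\sqrt{1-r^2}}\le5\Av_D\|\Sigma\|^6+\frac1{s\,d_n}.
\]
\end{lemma}

\begin{proof}
For $\kappa>1$ put $h=(\kappa-r^2)^{-1/2}$ and $V=-r^5h\,\nabla r$. By \eqref{eq:Bessel} we have $h^2\|\nabla r\|^2\le E/2$, and in particular $\|V\|\le\sqrt{E/2}$. Also $h\le\max(1,h^2)\le1+r^2h^2$, so
\[
h\|\nabla r\|^2\le\|\nabla r\|^2+\frac E2r^2\le\frac E2\|\Sigma\|^2.
\]
Using $\Delta r=-Er$ and $\nabla h=rh^3\nabla r$, we obtain
\[
\dv V=Er^6h-r^6h^3\|\nabla r\|^2-5r^4h\|\nabla r\|^2\ge\frac E2\big(r^6h-5\|\Sigma\|^6\big).
\]
Averaging with \eqref{eq:div} gives
\[
\Av_D(r^6h)\le5\Av_D\|\Sigma\|^6+\frac{\sqrt2}{\pi s\sqrt n}.
\]
Let $\kappa\downarrow1$, and note that $d_n\le2\sqrt n$ because $2\lambda$ is a sum of six points of $\Ec$.
\end{proof}

\subsection{Averaging over a disc}

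The only computation that we need is the following, which is carried out in Appendix \ref{app}.

\begin{lemma}\label{lem:means}
We have $\int_{\Tb^2}P_2=0$ and $\int_{\Tb^2}P_4=2c_n\Nc^{-2}+O(\Nc^{-3})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
By \eqref{eq:Pq} and \eqref{eq:Sigma}, each of $P_2$, $P_4$ and $\|\Sigma\|^6$ has the form
\[
f(x)=\Nc^{-q}\sum_{\lambda_1,\dots,\lambda_q\in\Ec}\beta(\lambda_1,\dots,\lambda_q)\,e(\langle\lambda_1+\dots+\lambda_q,x\rangle),\qquad\beta=O(1),
\]
with $q=2,4,6$ respectively. In particular $\int_{\Tb^2}\|\Sigma\|^6\ll|\Sc_n(6)|/\Nc^6$.

Adding pairs $\lambda,-\lambda$ if necessary, every frequency $\xi$ of $f$ is a sum of six points of $\Ec$, so $\xi=0$ or $\|\xi\|\ge d_n$. For $\xi\neq0$, \eqref{eq:div} applied to $V=e(\langle\xi,x\rangle)\,\xi$ gives $|\Av_De(\langle\xi,\cdot\rangle)|\le1/(\pi s\|\xi\|)$. Hence
\[
\Av_Df=\int_{\Tb^2}f+O\Big(\frac1{s\,d_n}\Big).
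\]
Combining this with Lemmas \ref{lem:Taylor}, \ref{lem:sing} and \ref{lem:means}, and with the trivial bound $|\Sc_n(6)|\ge\Nc^3$, we get
\[
\Av_D\Big(K-\frac14\Big)=\frac{2c_n}{\Nc^2}+O\left(\frac{|\Sc_n(6)|}{\Nc^6}+\frac1{s\,d_n}\right).
\]
The same estimate holds with $x-D$ in place of $D$, uniformly in $x$. Integrate it over $x\in A$ and apply Lemma \ref{lem:KR}.
\end{proof}

\section{Proof of Theorem \ref{thm:arith}: counting quasi-correlations}

\subsection{Preliminary lemmas}

The first lemma says that an integer multilinear form is rarely small unless it is zero.

\begin{lemma}\label{lem:multi}
Let $L\ge0$, and let $Q:(\Z^2)^L\to\Z$ be linear in each of its $L$ arguments. Let $R_1,\dots,R_L$ be positive integers, and choose $a_j$ independently and uniformly from $\Z^2\cap[-R_j,R_j]^2$. Then for every $\eta>0$,
\[
\mathbb P\big(0<|Q(a_1,\dots,a_L)|<\eta^LR_1\cdots R_L\big)\le C_L\eta,\qquad C_L=2^{L+1}-2.
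\]
\end{lemma}

\begin{proof}
We use induction on $L$. For $L=0$ the event is empty, since $Q$ is an integer. Let $L\ge1$, and relabel so that $R_L$ is the largest of the $R_j$. If $\eta R_L\le1$, the event is empty for the same reason. So assume $\eta R_L>1$.

Write $a_L=(x,y)$ and $Q=xQ_1+yQ_2$, where $Q_1,Q_2$ are integer multilinear forms in $a_1,\dots,a_{L-1}$. Put $H=\eta^{L-1}R_1\cdots R_{L-1}$. By induction, except with probability at most $2C_{L-1}\eta$, each of $Q_1,Q_2$ is either zero or at least $H$ in absolute value. Fix $a_1,\dots,a_{L-1}$ with this property. If $Q_1=Q_2=0$, then $Q=0$. Otherwise, say $|Q_1|\ge H$. For each $y$, the inequality $|Q|<\eta R_LH$ confines $x$ to an interval of length at most $2\eta R_L$. This has probability at most $(2\eta R_L+1)/(2R_L+1)\le2\eta$. Finally, $2C_{L-1}+2=C_L$.
\end{proof}

From now on we identify $\Z^2$ with $\Z[i]$.

\begin{lemma}\label{lem:factor}
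Given $\lambda_1,\dots,\lambda_l\in\Ec_n$, there are units $u_1,\dots,u_l$ and Gaussian integers $a_J$, indexed by the subsets $J\subseteq\{1,\dots,l\}$, such that
\begin{equation}\label{eq:factor}
\lambda_j=u_j\prod_{J\ni j}a_J\prod_{J\not\ni j}\overline{a_J}\qquad(1\le j\le l).
\end{equation}
In particular $n=\prod_J|a_J|^2$.
\end{lemma}

\begin{proof}
If $n=1$, take every $a_J=1$. Otherwise let $\varpi$ be a Gaussian prime dividing $n=\lambda_j\overline{\lambda_j}$, and let $J$ be the set of $j$ with $\varpi\mid\lambda_j$. For $j\notin J$ we have $\overline\varpi\mid\lambda_j$. Divide $\lambda_j$ by $\varpi$ for $j\in J$ and by $\overline\varpi$ for $j\notin J$. Apply induction to the resulting points of $\Ec_{n/|\varpi|^2}$, and multiply $a_J$ by $\varpi$.
\end{proof}

\subsection{An upper bound for the exceptional set}

\begin{proof}[Proof of Theorem \ref{thm:arith}(a)]
By dyadic summation it suffices to count exceptional $n\in(X/2,X]$. For such an $n$, choose $\lambda_j\in\Ec_n$ with
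\[
0<|\lambda_1+\dots+\lambda_l|\le n^{1/2-\delta},
\]
and factor them as in \eqref{eq:factor}. For fixed units, the real and imaginary parts of $\lambda_1+\dots+\lambda_l$ are integer multilinear forms in the $L=2^l$ variables $a_J\in\Z^2$. At least one of the two, say $Q$, is nonzero at $a=(a_J)_J$. Let $R_J$ be the power of $2$ with $|a_J|\le R_J<2|a_J|$. Then
\[
\sqrt n\le\prod_JR_J\le2^L\sqrt X,\qquad0<|Q(a)|<(X/2)^{-\delta}\prod_JR_J.
\]

There are at most $2\cdot4^l$ possibilities for $Q$, and $O_l((\log X)^L)$ for $(R_J)_J$. Fix one of each. The box $\prod_J[-R_J,R_J]^2$ contains $O_l(X)$ integer points. By Lemma \ref{lem:multi} with $\eta=(X/2)^{-\delta/L}$, only $O_l(X^{1-\delta/L})$ of them satisfy the inequalities for $Q(a)$. Since $a$ determines $n$, the bound follows.
\end{proof}

\subsection{Separated energies with prescribed directions}

\begin{proof}[Proof of Theorem \ref{thm:arith}(b)]
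We first recall why $\Nc_n\to\infty$ along a set of density $1$. Fix an integer $k$. By \eqref{eq:N}, any $n\in S$ with $\Nc_n\le k$ is a square times a product of at most $k$ primes. There are $O_k(X(\log\log X)^k/\log X)$ products of at most $k$ primes up to $X$ \cite[Theorem 437]{HW}, and summing over the square factor preserves this bound. So these $n$ have density $0$, and a diagonal argument gives the required set. By part (a) and Landau's theorem, its $(l,\delta)$-separated elements still form a set $S_0$ of density $1$.

It remains to adjoin a sequence that supplies the accumulation points. Let $(t_k)_{k\ge1}$ be dense in $[-1,1]$. If $m=p_1\cdots p_k$ is a product of distinct primes $p_j\equiv1\pmod4$, the points of $\Ec_m$ have arguments $\pm\theta_{p_1}\pm\dots\pm\theta_{p_k}$ plus multiples of $\pi/2$. Hence
\[
\Nc_m=2^{k+2},\qquad\widehat{\tau_m}(4)=\prod_{j\le k}\cos4\theta_{p_j}.
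\]
By Hecke's theorem we can take the first factor as close to $t_k$, and the others as close to $1$, as we wish. This gives $m_k\in S$ with $\Nc_{m_k}=2^{k+2}$ and $|\widehat{\tau_{m_k}}(4)-t_k|<1/k$.

If $4$ divides $a^2+b^2$, then $a$ and $b$ are even. So $\Ec_{4^jm}=2^j\Ec_m$, and multiplying $m$ by $4^j$ changes neither $\Nc_m$ nor $\widehat{\tau_m}(4)$. On the other hand
\[
d_{4^jm}(l)\ge2^j>(4^jm)^{1/2-\delta}
\]
for all large $j$. Choose $j_k$ so that $n_k=4^{j_k}m_k$ is $(l,\delta)$-separated. Then $S'=S_0\cup\{n_k:k\ge1\}$ has all the required properties.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:means}: the two constant terms}\label{app}

Write $a=t_0^2$ and $b=t_1^2+t_2^2$. In polar coordinates on the plane $u_0=0$,
\[
g(t)=\frac{e^{-(a+b)/2}}{\sqrt{2\pi}}\int_0^\infty\rho^2e^{-\rho^2/2}\Big(1+\frac{\rho^2b}4+\frac{\rho^4b^2}{64}+\cdots\Big)d\rho,
\]
where the series is the mean of $e^{-\rho\sqrt b\cos\phi}$ over $\phi$. Therefore
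\begin{equation}\label{eq:g}
\begin{split}
g(t)&=\frac12e^{-(a+b)/2}\Big(1+\frac{3b}4+\frac{15b^2}{64}+\cdots\Big)\\
&=\frac12+\frac{b-2a}8+\frac{8a^2-8ab-b^2}{128}+O(\|t\|^6).
\end{split}
\end{equation}

The number $G_q(v_1,\dots,v_q)$ is the coefficient of $z_1\cdots z_q$ in the power series $g(z_1v_1+\dots+z_qv_q)$. Let $\lambda,\mu\in\Ec$ make an angle $\theta$, and substitute
\[
t=z_1v_\lambda+z_2v_{-\lambda}+z_3v_\mu+z_4v_{-\mu}.
\]
Modulo the squares $z_j^2$,
\[
a\equiv2\sum_{j<k}z_jz_k,\qquad b\equiv4(z_1z_2+z_3z_4)-4(z_1-z_2)(z_3-z_4)\cos\theta.
\]
The coefficient of $z_1z_2$ in $b-2a$ is zero, so $G_2(v_\lambda,v_{-\lambda})=0$ and $\int_{\Tb^2}P_2=0$. This is Berry's cancellation.

The coefficients of $z_1z_2z_3z_4$ in $a^2$, $ab$ and $b^2$ are $24$, $16$ and $32+64\cos^2\theta$. By \eqref{eq:g},
\[
G_4(v_\lambda,v_{-\lambda},v_\mu,v_{-\mu})=\frac{32-64\cos^2\theta}{128}=-\frac{\cos2\theta}4.
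\]
A chord that is not a diameter is determined by its midpoint. Hence, as Zygmund \cite{Zy} observed, four points of $\Ec$ with sum zero split into two antipodal pairs. There are three pairings, and only $O(\Nc)$ quadruples admit more than one. Since $G_4$ is symmetric and $\cos^22\theta=(1+\cos4\theta)/2$,
\[
\int_{\Tb^2}P_4=\frac3{4!\,\Nc^4}\sum_{\lambda,\mu\in\Ec}\frac{1+\cos4(\arg\lambda-\arg\mu)}{32}+O(\Nc^{-3})
=\frac{1+\widehat{\tau_n}(4)^2}{256\,\Nc^2}+O(\Nc^{-3}).
\]
The main term is $2c_n/\Nc^2$. \qed

\end{document}
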